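\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\sT}{\mathsf T}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Statistics of the work done by quenching the mass of an interacting bosonic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relative phase of two tunnel-coupled quasi-condensates is a bosonic field which is only approximately free. We determine how the self-interaction of such a field affects the edge singularity in the distribution of the work done by a quantum quench. We consider a weakly anharmonic lattice field in any dimension $d$ and a mass quench of any size. We prove that the distribution, divided by the volume and by the squared fidelity, has a thermodynamic limit below the four-particle threshold, and we calculate its shape at a distance $E$ above the two-particle threshold. The free-field law $E^{d/2-1}$ survives only for $d>2$. It is replaced by $\sqrt E/(E+E_*)$ in $d=1$ and by $1/[\ln^2(E/E_*)+\pi^2]$ in $d=2$, with an explicit scale $E_*$, and an attractive interaction adds an isolated peak. The decay of the Casimir free energy of the corresponding classical film changes accordingly. Neither integrability nor a pair structure of the initial state is assumed.
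\end{abstract}

\maketitle

\section{Introduction}

Experiments on atom chips can split an ultra-cold quasi-condensate into two parts and record entire probability distributions of the subsequent dynamics~\cite{Gring}. At low energies the relative phase of the two parts is a bosonic field whose mass is set by the tunnelling amplitude~\cite{Gritsev}, so that a sudden change of the barrier realizes a mass quench. The Josephson potential is not quadratic, however, and the quanta of this field interact. It is therefore important to know which predictions of the harmonic approximation can be trusted.

One of these predictions concerns the probability distribution $P(W)$ of the work $W$ done by the quench~\cite{Talkner,Silva}. Its Laplace transform is the partition function of a classical film, which ties the behaviour of $P(W)$ at small $W$ to the Casimir effect~\cite{GS}. Sotiriadis, Gambassi and Silva~\cite{SGS} worked out this connection for free bosons of mass $m$ in $d$ spatial dimensions and found an edge singularity $P(W)\propto(W-2m)^{d/2-1}$. For free bosons the exponent is the same for protocols of finite duration~\cite{SS}.

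In the presence of interactions the edge has been studied in one dimension. P\'almai and Sotiriadis~\cite{PS} obtained the exponent $+1/2$ in the integrable sinh-Gordon model, using an approximate pair ansatz for the initial state. Rylands and Andrei~\cite{RA} solved the sine-Gordon model for an infinite pre-quench mass. P\'almai~\cite{Palmai} argued from scattering theory that $+1/2$ is the generic exponent in $d=1$ when no single particle can be emitted. Post-quench overlaps have also been expanded in the amplitude of the quench~\cite{HKT,DS}. On the classical side, the leading Casimir energy has been expressed in any dimension in terms of a reflection amplitude~\cite{BPT}, and its decay in strips has been deduced from low-energy scattering theory~\cite{DSq}. To our knowledge, the edge has not been derived from the Hamiltonian of a generic interacting field, and its form in $d=2$ has not been given.

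Here we provide such a derivation, in every dimension, for weakly anharmonic lattice fields and quenches of any size. All remainders are bounded, uniformly in the distance from the threshold. We find that $d=2$ is the marginal dimension for the stability of the free-field edge, and we obtain the complete crossover between free and interacting behaviour for $d=1$ and $2$.

The two-body mechanism behind these results is an old one. It combines the final-state interaction of Watson~\cite{Watson} with the fact that weak potentials are singular perturbations in $d\le2$~\cite{Simon}. Its bulk counterparts are the Bethe--Salpeter analysis of weakly coupled field theories~\cite{GJS,BS}, which our treatment of the threshold parallels, and the anomalous decay of even correlations in the Ising model~\cite{even}, where a squared logarithm also occurs. Those works concern local operators acting on the ground state. The additional difficulty of a global quench is that the initial state contains a finite density of excitations.

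The paper is structured as follows. Section~\ref{sec:model} defines the model and states the results. In section~\ref{sec:quench} we reduce the work distribution to a two-body problem and take the thermodynamic limit. In section~\ref{sec:edge} we solve this problem near the threshold and deduce the decay of the Casimir free energy. Section~\ref{sec:concl} contains a summary and the limitations of the analysis. Two estimates used along the way are proved in the appendices.

\section{Experimental setting, model and main results}\label{sec:model}

The relative phase of two coupled quasi-condensates experiences the potential $(m^2/\beta^2)(1-\cos\beta\phi)$, with $\beta\ll1$ for weakly interacting atoms~\cite{Gritsev}. Its quadratic part defines the model of Ref.~\cite{SGS}. In order to retain the anharmonic terms we consider
\begin{equation}
H=\sum_{x\in\Lambda}\Big[\tfrac12\pi_x^2-\tfrac12\phi_x(\Delta\phi)_x+\tfrac12m^2\phi_x^2+uV(\phi_x)\Big]+\text{const.},
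\label{H}
\end{equation}
with $[\phi_x,\pi_y]=i\delta_{xy}$. Here $\Lambda$ is a periodic cube of odd side $L$ and unit spacing, centred at the origin, with $N=L^d$ sites, and $\Delta$ is the lattice Laplacian. The constant is chosen so that the ground state $|0\ra$ has zero energy. We write $\omega=\sqrt{m^2-\Delta}$, with eigenvalues $\omega_k$, and $\int_k=\int_{\rm BZ}\rmd^dk/(2\pi)^d$. The initial state $|\Psi_0\ra$ is the ground state of a Hamiltonian $H_0$ of the same form, with mass $m_0\ne m$, dispersion $\omega_{0k}$ and anharmonicity $uV_0$.

We take $u>0$ and assume that $V$ is smooth and even, with $V(0)=0$ and
\begin{equation}
|V''(\phi)|\le A\,\rme^{A|\phi|},\qquad m^2+uV''(\phi)\ge\bar m^2
\label{hyp}
\end{equation}
for some constants $A$ and $0<\bar m\le\min(m,m_0)$. The same is required of $m_0$ and $V_0$. Let $v_4$ be the average of $V''''$ over a centred Gaussian of variance $\int_k1/(2\omega_k)$, defined by integration by parts if necessary. For $d\le2$ we assume $|v_4|\ge1/A$, so that the interaction does not vanish at first order.

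These conditions allow for the $\phi^4$ theory, for any even polynomial with positive leading coefficient and $v_4\neq0$, and for $V=\pm(1-\cos\phi)$. The function $V$ may itself depend on $u$. Hence, with $u=\beta^2$, they also allow for the sinh-Gordon potential, for which $v_4\simeq m^2$. Finally, they allow for the Josephson potential on $|\beta\phi|\le1$, continued outside this window with a second derivative between $m^2/2$ and $m^2$. This suppresses phase slips, and $v_4\simeq-m^2$.

We measure the work from the difference of the ground-state energies. In terms of the eigenstates $|n\ra$ and eigenvalues $W_n$ of $H$,
\begin{equation}
P(W)=\sum_n|\la n|\Psi_0\ra|^2\,\delta(W-W_n)\equiv\mathcal F\,\big[\delta(W)+N\rho_L(W)\big],
\label{P}
\end{equation}
where $\mathcal F=|\la0|\Psi_0\ra|^2$ is the squared fidelity. The Casimir free energy $f_{C,L}$ of the classical film of thickness $R$ is defined by
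\begin{equation}
\la\Psi_0|\rme^{-RH}|\Psi_0\ra=\mathcal F\,\rme^{-Nf_{C,L}(R)}.
\label{fC}
\end{equation}
For $u=0$ and $W<4m$, the result of Ref.~\cite{SGS} is
\begin{equation}
\rho_L(W)\to\frac12\int_k\lambda_k^2\,\delta(W-2\omega_k),\qquad
\lambda_k=\frac{\omega_{0k}-\omega_k}{\omega_{0k}+\omega_k}.
\label{free}
\end{equation}

Fix any $W_1$ with $2m<W_1<4m$. Throughout, $C,a,\kappa,\kappa'$ and the constants implied by $O(\cdot)$ depend only on $d,m,m_0,\bar m,A$ and $W_1$, and $o(1)$ refers to $u\to0$. We prove that there are $u_0,\delta>0$, depending on the same parameters, such that the following three statements hold for $0<u<u_0$.

\emph{(i) Thermodynamic limit.} As $L\to\infty$, $\rho_L$ converges to a measure $\rho$ when integrated against any continuous function which vanishes for $W\ge W_1$. Moreover $f_{C,L}\to f_C$ and, for $R\ge1$,
\begin{equation}
-f_C(R)=\int_0^{W_1}\rmd W\,\rme^{-WR}\rho(W)+O\big(R^a\rme^{-W_1R}\big).
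\label{laplace}
\end{equation}

\emph{(ii) Edge.} For $0<E<\delta$ the measure $\rho$ has the density
\begin{equation}
\rho(2M+E)=B\,\big[1+O(E^{1/3})\big]\times
\begin{cases}
\dfrac{\sqrt{M_*}}{2\pi}\,\dfrac{\sqrt E}{E+E_*},\quad E_*=\dfrac{M_*g^2}{4}&\text{in }1d,\\[4mm]
\dfrac{4\pi}{M_*g^2}\,\dfrac{1}{\ln^2(E/E_*)+\pi^2},\quad E_*=\rme^{4\pi/(M_*g)}&\text{in }2d,\\[4mm]
c_d\,E^{d/2-1}&\text{for }d\ge3.
\end{cases}
\label{edge}
\end{equation}
Here $c_d=(M_*/4\pi)^{d/2}/\Gamma(d/2)$, $M$ is the gap and $M_*$ is the inertial mass of the quasi-particles. The constants satisfy
\begin{equation}
M,\,M_*=m+O(u),\qquad g=\frac{uv_4}{8m^2}+O(u^{3/2}),\qquad B=\frac{\lambda_0^2}{2}+o(1),
\label{const}
\end{equation}
with $\lambda_0=(m_0-m)/(m_0+m)$.

\emph{(iii) Bound state.} The measure $\rho$ vanishes for $W\le2M$, unless $d\le2$ and $g<0$. In that case it consists there of a single peak $w_B\,\delta(W-2M+E_B)$, with
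\begin{equation}
E_B=E_*[1+o(1)],\qquad
w_B=B\,[1+o(1)]\times\begin{cases}\sqrt{M_*E_*}&\text{in }1d,\\ 4\pi E_*/(M_*g^2)&\text{in }2d.\end{cases}
\label{bound}
\end{equation}

The error in Eq.~\eqref{edge} is uniform in $u$, and the formula therefore describes the whole crossover. At fixed $E$ and $u\to0$ it reproduces the edge of Eq.~\eqref{free}. At fixed $u$ and $E\to0$ the two differ for $d\le2$. In $d=1$ the free divergence turns into a maximum at $E\simeq E_*$, below which $\rho\propto\sqrt E$. In $d=2$ the free step turns into $1/\ln^2E$, and for attractive interactions it is preceded by a peak of height $\propto g^{-2}$ at an exponentially small $E\simeq E_*$. The shape of these curves does not depend on $V$, $V_0$ or $m_0$.

Equations~\eqref{edge}--\eqref{bound} can be compared with integrable models. For the Josephson and sinh-Gordon potentials in $d=1$ they give $|g|\simeq\beta^2/8$ and $E_*\simeq m\beta^4/256$. In the first case this is the known binding energy of the second sine-Gordon breather at small $\beta$. In the second case, the Dirichlet pair amplitude used in Ref.~\cite{PS} has a squared modulus which reduces to $E/(E+E_*)$, with the same $E_*$, at small coupling and rapidity.

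\section{Quantum quench of the interacting field}\label{sec:quench}

By Eq.~\eqref{P}, $N\rho_L$ is the spectral measure of $H$ in the state
\begin{equation}
\Phi=\frac{|\Psi_0\ra}{\la0|\Psi_0\ra}-|0\ra .
\end{equation}
This state lies in the sector $\mathcal H_L$ of states which are even under $\phi\to-\phi$, translation invariant and orthogonal to $|0\ra$. We work in this sector. Our goal is to show that, below $4m$, $\Phi$ can be replaced by a state which is quadratic in the field, with a wave function that is exponentially localized and analytic in $W$.

To each sequence $\psi_r=\psi_{-r}$ on $\Lambda$ we associate the pair state
\begin{equation}
O\psi=N^{-1/2}\sum_{x,r}\psi_r\big(\phi_x\phi_{x+r}-\la0|\phi_x\phi_{x+r}|0\ra\big)|0\ra ,
\end{equation}
and we set $\cC(t)=2\,\omega\,O^\dagger\rme^{-tH}O\,\omega$. Let $S_t(x)=\la\phi(0,0)\phi(x,t)\ra$ be the ground-state correlation function in imaginary time. A hat denotes the Fourier transform and semicolons denote cumulants. Then $O^\dagger\rme^{-tH}O$ is the sum of a convolution with symbol $2\hat S_t(k)^2$ and of the kernel
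\begin{equation}
\sum_x\la\phi(0,0);\phi(r,0);\phi(x,t);\phi(x+r',t)\ra .
\label{four}
\end{equation}

We need norms adapted to this structure. Unlabelled norms are Hilbert-space norms, and $\|\psi\|_\kappa=\sum_r\rme^{\kappa|r|}|\psi_r|$. On the infinite lattice we consider operators $\sX$ which are the sum of a convolution with a sequence $\xi$ and of a localized kernel $\sX^{\rm loc}$, both even in each argument, and we put
\begin{equation}
\|\sX\|_\kappa=\|\xi\|_\kappa+\sum_{r,r'}\rme^{\kappa(|r|+|r'|)}|\sX^{\rm loc}_{rr'}| .
\end{equation}
These operators form a Banach algebra in which the localized ones are an ideal. For families indexed by $L\le\infty$ we define
\begin{align}
\tn{\psi}&=\sup_{L\le\infty}\|\psi^L\|_\kappa+\sup_L\rme^{\kappa'L}\|\psi^L-\psi^\infty\|_0,\\
\tn{\sX}&=\|\sX^\infty\|_\kappa+\sup_L\|\sX^L\|_{\kappa\to\kappa}+\sup_L\rme^{\kappa'L}\|\sX^L-\sX^\infty\|_{\kappa\to0}.
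\end{align}
Sequences on $\Lambda$ are extended by zero, and $\|\cdot\|_{\kappa\to\kappa''}$ is the operator norm between the corresponding weighted spaces. Writing $\sX^L\sY^L-\sX^\infty\sY^\infty=(\sX^L-\sX^\infty)\sY^L+\sX^\infty(\sY^L-\sY^\infty)$ shows that $\tn{\sX\sY}\le\tn\sX\tn\sY$. In the same way $\tn{\sX\psi}\le\tn\sX\tn\psi$.

The first input, derived in appendix~\ref{app:A}, is clustering. For suitable $\kappa,\kappa'>0$ one has $\tn{\cC(0)-1}\le Cu$. Thus $\cC(0)^{-1/2}$ is given by a convergent binomial series, and $J=\sqrt2\,O\,\omega\,\cC(0)^{-1/2}$ is an isometry onto the pair states. The quantities
\begin{equation}
c(t)=J^\dagger\rme^{-tH}J,\qquad h(t)=N^{-1/2}J^\dagger\rme^{-tH}\Phi
\end{equation}
obey
\begin{equation}
\tn{c(t)}+\tn{h(t)}\le C\qquad(t\ge0).
\label{cluster}
\end{equation}
In the same norms, they differ by $O(u)$ from their free values $c(t)=\rme^{-2t\omega}$ and $\hat h(t)=-\rme^{-2t\omega_k}\lambda_k/\sqrt2$. In addition,
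\begin{align}
&\sum_{r,r'}c^{\rm loc}_{rr'}(t)=-\frac{uv_4}{8m^2}\,t\,\rme^{-2mt}+O(u^2)\qquad(L=\infty),\label{first}\\
&0\le-f_{C,L}(R)\le C\rme^{-\kappa R},\qquad|f_{C,L}(R)-f_C(R)|\le C\rme^{-\kappa L}.\label{crudeC}
\end{align}
The rates $\kappa,\kappa'$ are small and carry no spectral information.

The second input, derived in appendix~\ref{app:B}, is that states orthogonal to the pairs have the energy of at least four particles, up to small corrections. With $\sP=JJ^\dagger$ and $\sQ=1-\sP$, one has
\begin{equation}
\|\sQ\,\rme^{-tH}\|\le C(\rme^{-4mt}+u),\qquad\|\sQ\,\rme^{-tH}\sP\|\le Cu
\label{gap}
\end{equation}
for all $t$ larger than a constant, with $C$ independent of $t$ and $L$. Fix $W_1<W_2<W_3<4m$. We choose a time step $\tau$ large and then $u$ small, so that $\sT=\rme^{-\tau H}$ satisfies
\begin{equation}
\|\sQ\sT\|=\|\sT\sQ\|\le q\equiv\rme^{-W_3\tau}.
\end{equation}

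We now eliminate the range of $\sQ$ by the projection method~\cite{Feshbach}. Define
\begin{equation}
K_n=J^\dagger(\sT\sQ)^{n-1}\sT J,\qquad b_n=N^{-1/2}J^\dagger(\sT\sQ)^n\Phi .
\end{equation}
The $K_n$ are real and symmetric, and the $b_n$ are real. The telescopic identity
\begin{equation}
\sT^n=(\sT\sQ)^n+\sum_{j=1}^n(\sT\sQ)^{j-1}\sT\sP\,\sT^{n-j}
\label{tele}
\end{equation}
gives the renewal equations
\begin{equation}
c(n\tau)=\sum_{j=1}^nK_j\,c\big((n-j)\tau\big)\quad(n\ge1),\qquad
h(n\tau)=b_n+\sum_{j=1}^nK_j\,h\big((n-j)\tau\big).
\label{renewal}
\end{equation}
Since $c(0)=1$, they determine $K_n$ and $b_n$ recursively. By Eq.~\eqref{cluster} these therefore have limits as $L\to\infty$, and
\begin{equation}
\tn{K_n}+\tn{b_n}\le\rme^{C(n+1)}.
\label{crude}
\end{equation}
This bound expresses locality in space but grows with $n$. We combine it with bounds which decay with $n$ but contain no locality.

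For the kernel, Eq.~\eqref{gap} gives $\|K_n\|\le Cu^2q^n$ for $n\ge2$, and this passes to $L=\infty$ by strong convergence. A localized kernel is compact, so the norm of the convolution part of an operator cannot exceed that of the whole operator. Each entry of the two parts of $K_n$ is therefore bounded by $Cu^2q^n$. We take the geometric mean of this bound and of Eq.~\eqref{crude}, with weights $1-\theta$ and $\theta$. For $\theta\le1/4$ small enough and $\kappa_1=\theta\kappa/2$, this yields
\begin{equation}
\|K_n\|_{\kappa_1}\le Cu^{3/2}\,\rme^{-W_2n\tau}\qquad(n\ge2,\ L=\infty).
\label{Kbound}
\end{equation}
The remaining kernel is $K_1=c(\tau)$.

The same argument fails for $b_n$, because $\|\Phi\|^2=\mathcal F^{-1}-1$ is exponentially large in the volume. We proceed in two steps. First, Eqs.~\eqref{fC} and \eqref{crudeC} show that a time logarithmic in the volume removes this large factor:
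\begin{equation}
\|\sT^{n_0}\Phi\|^2=\rme^{-Nf_{C,L}(2n_0\tau)}-1\le C,\qquad n_0=\Big\lceil\frac{\ln N}{2\kappa\tau}\Big\rceil .
\label{logtime}
\end{equation}
Since $\|\sP\sT^j\Phi\|=\sqrt N\|h(j\tau)\|\le C\sqrt N$, Eq.~\eqref{tele} implies $\|(\sT\sQ)^{n_0}\Phi\|\le C\sqrt N$. Hence $\|b_n\|\le Cq^{n-n_0}$ for $n\ge n_0$. For $n<n_0$ the same inequality follows from Eq.~\eqref{renewal} and $\|K_j\|\le q^{j-1}$. We conclude that
\begin{equation}
\|b^L_n\|\le CL^aq^n\qquad\text{for all $n$ and all finite $L$}.
\label{poly}
\end{equation}
Second, $b_n$ hardly depends on $L$ once $L$ exceeds a multiple of $n$. Indeed, by Eq.~\eqref{crude} there is an odd $L_n=O(n+1)$ such that $\|b_n^L-b_n^\infty\|\le q^n$ for all $L\ge L_n$. We use Eq.~\eqref{poly} directly for $L\le L_n$, and at the size $L_n$ for larger systems. This gives $\|b_n^L\|\le C(n+1)^aq^n$ for all $L\le\infty$. Interpolating with Eq.~\eqref{crude} as before, and decreasing $\theta$ if necessary, we obtain
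\begin{equation}
\|b_n^L\|_{\kappa_1}\le C\,\rme^{-W_2n\tau}\qquad(L\le\infty).
\label{bbound}
\end{equation}

As a result, the series
\begin{equation}
K(z)=\sum_{n\ge1}\rme^{n\tau z}K_n\quad(L=\infty),\qquad b(z)=\sum_{n\ge0}\rme^{n\tau z}b_n
\end{equation}
are analytic for ${\rm Re}\,z<W_2$ in the norm $\|\cdot\|_{\kappa_1}$. At $u=0$ the operators $\sT$ and $\sP$ commute, so that $b_n=0$ for $n\ge1$. Each $b_n$ tends to its free value as $u\to0$, and Eq.~\eqref{bbound} gives
\begin{equation}
\hat b(z;k)=-\lambda_k/\sqrt2+o(1),
\label{bfree}
\end{equation}
uniformly for ${\rm Re}\,z\le W_1$.

Consider now an eigenstate $|n\ra\in\mathcal H_L$ with $W_n<W_2$. For any state $\Phi'$ one has $\la n|\Phi'\ra=\la n|\sP\Phi'\ra+\rme^{\tau W_n}\la n|\sT\sQ\Phi'\ra$. The iteration of this identity converges because $q\,\rme^{\tau W_n}<1$, and it yields the exact formula
\begin{equation}
\frac{\la n|\Psi_0\ra}{\la0|\Psi_0\ra}=\sqrt N\,\la n|J\,b(W_n)\ra .
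\label{reduction}
\end{equation}
This is the replacement announced above. Let $(\psi,\psi')=\sum_r\psi_r\psi'_r$, and let $\sigma_L$ be the positive operator-valued measure defined by $c(t)=\int\rme^{-tW}\sigma_L(\rmd W)$. Then, for $W<W_2$,
\begin{equation}
\rho_L(W)\,\rmd W=\sum_{i,j\ge0}\rme^{(i+j)\tau W}\big(b_i,\sigma_L(\rmd W)\,b_j\big).
\label{rhoL}
\end{equation}

The thermodynamic limit follows. In the variable $\rme^{-\tau W}\in[0,1]$, the measure $(b_i,\sigma_Lb_j)$ has total variation at most $\|b_i\|\|b_j\|$. Its moments $(b_i,c(n\tau)b_j)$ converge as $L\to\infty$. It therefore converges weakly to $(b_i,\sigma b_j)$, where $\sigma$ is the measure which represents $c(t)$ at $L=\infty$. By Eq.~\eqref{bbound} the double series converges uniformly in $L$ for $W\le W_1$. This proves the first part of statement (i), with $\rho$ given by Eq.~\eqref{rhoL} at $L=\infty$.

\section{The edge singularity and the decay of the Casimir free energy}\label{sec:edge}

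We now set $L=\infty$. Summing the first renewal equation gives
\begin{equation}
\cG(z)\equiv\tau[1-K(z)]^{-1}=\int\frac{\tau\,\sigma(\rmd W)}{1-\rme^{-\tau(W-z)}},
\label{G}
\end{equation}
first for ${\rm Re}\,z<0$ and then, by analytic continuation, for ${\rm Re}\,z<W_2$ and $0<|{\rm Im}\,z|<\pi/\tau$. The right-hand side differs from the Stieltjes transform of $\sigma$ by a function which is analytic and real on the real axis. The density of $\rho$ is thus
\begin{equation}
\rho(W)=\pi^{-1}\,{\rm Im}\,\big(b(W),\cG(W+i0)\,b(W)\big)
\label{stieltjes}
\end{equation}
wherever $\cG$ has continuous boundary values between localized sequences, and its $\delta$-peaks correspond to the poles of $\cG$.

We split $1-K(z)=D+\tau U$ into a convolution with symbol $D(z,k)$ and a localized kernel $\tau U(z)$. Let $\one$ be the constant sequence. By Eqs.~\eqref{first} and \eqref{Kbound},
\begin{equation}
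D(z,k)=1-\rme^{\tau(z-2\omega_k)}+O(u),\qquad\|U(z)\|_{\kappa_1}=O(u),\qquad
(\one,U(z)\one)=\frac{uv_4}{8m^2}\,\rme^{\tau(z-2m)}+O(u^{3/2}).
\label{DU}
\end{equation}
The first estimate holds for $k$ in a complex strip, and hence also for derivatives. For real $z$ at a fixed distance below $2m$, $D$ is bounded away from zero. Then $1-K$ is invertible for small $u$, and $\rho$ vanishes there. It remains to study a small disc around $z=2m$, with a radius independent of $u$.

In this disc $D$ stays away from zero unless $k$ is small. For small $k$ the implicit function theorem gives
\begin{equation}
D(z,k)=\frac{\tau(\epsilon_k-z)}{Z(z,k)},\qquad\epsilon_k=2\omega_k+O(u)=2M+\frac{k^2}{M_*}+O(k^4).
\end{equation}
Here $Z(z,k)$ is analytic and non-zero, and $Z\equiv Z(2M,0)=1+O(u)$. The expansion follows from cubic symmetry and defines $M$ and $M_*$. The convolution part of Eq.~\eqref{G} states that $1/D$ is the generating function of $[\hat S_{n\tau}(k)/\hat S_0(k)]^2$. Therefore $\epsilon_k/2$ is the decay rate of $\hat S_t(k)$, that is, the energy of a quasi-particle.

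Put $E=z-2M$ and $\cR=\tau/D$, so that $\cG=\cR(1+U\cR)^{-1}$. The singular part of $\cR$ has rank one:
\begin{equation}
\cR_{rr'}=Z\,I_d(E)+(\cR_1)_{rr'},\qquad
I_1=\frac{\sqrt{M_*}}{2\sqrt{-E}},\quad I_2=-\frac{M_*}{4\pi}\ln(-E),\quad I_{d\ge3}=0 .
\label{R}
\end{equation}
The remainder $\cR_1$ is analytic off the half-line $E\ge0$. On each closed half-disc it is bounded and H\"older continuous in $z$ with exponent $1/2$, with constants that are uniform in $u$ and polynomial in $|r-r'|$.

To see this, restrict the integral $\int_k\rme^{ik\cdot(r-r')}\tau/D$ to small $k$ with a smooth cutoff, the rest being analytic. Choose Morse coordinates $p=k+O(k^2)$ in which $\epsilon_k=2M+p^2/M_*$, and integrate over the direction of $p$. With $s=p^2/M_*$ the integral becomes
\begin{equation}
c_d\int_0^\infty\rmd s\,\frac{s^{d/2-1}F(s,z)}{s-E}.
\end{equation}
The function $F$ is smooth and compactly supported in $s$, its derivatives grow polynomially with $|r-r'|$, and $F(0,z)=Z(z,0)$. The Cauchy integral of a H\"older-$1/2$ density which vanishes at $s=0$ is itself H\"older-$1/2$ up to the cut, by the Plemelj--Privalov theorem~\cite{Musk}. This settles $d\ge3$. For $d\le2$ it applies after we subtract from $F$ its value at $s=0$, multiplied by a cutoff. The subtracted term gives $Z(z,0)I_d(E)$ plus an analytic function, and $[Z(z,0)-Z]I_d(E)$ is H\"older-$1/2$. This proves Eq.~\eqref{R}.

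Because $U$ is exponentially localized and of order $u$, the operator $\sY=(1+U\cR_1)^{-1}=1+O(u)$ is well defined in the norm $\|\cdot\|_{\kappa_1}$. The equation $(1+U\cR)\psi=b$ can now be solved exactly. In terms of
\begin{equation}
\gamma(z)=Z\,(\one,\sY U\one),\qquad\alpha(z)=(\one,\sY b),
\end{equation}
its solution is
\begin{equation}
\psi=\sY b-Z\,I_d\,\hat\psi(0)\,\sY U\one,\qquad\hat\psi(0)=\frac{\alpha}{1+\gamma I_d}.
\label{psi}
\end{equation}
The symmetry of $U$ and $\cR_1$ gives $1-\cR_1\sY U=\sY^{T}$, and therefore
\begin{equation}
(b,\cG b)=(b,\cR\psi)=(b,\cR_1\sY b)+\frac{Z\,I_d\,\alpha^2}{1+\gamma I_d}.
\label{bGb}
\end{equation}
We define the real constants $g=\gamma(2M)$ and $B=Z\alpha(2M)^2$, where $b=b(2M)$ in the latter. Equations~\eqref{bfree} and \eqref{DU} then give Eq.~\eqref{const}. In particular $B$ is bounded away from zero, and $|g|\ge u/C$ for $d\le2$. The H\"older bound implies $\gamma=g+O(u|E|^{1/2})$ and $\alpha=\alpha(2M)+O(|E|^{1/2})$.

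Consider first real $E>0$, approached from above. For $d\le2$ one has $|1+gI_d|\ge|g|\,{\rm Im}\,I_d$ and $|I_d|\le C|\ln E|\,{\rm Im}\,I_d$. Consequently
\begin{equation}
1+\gamma I_d=(1+gI_d)\,[1+O(E^{1/3})],
\end{equation}
which does not vanish for $0<E<\delta$ if $\delta$ is small, so that Eq.~\eqref{stieltjes} applies. Since $b$ is real, we can replace it by $\overline{\psi+U\cR\psi}$ in $(b,\cR\psi)$. The term containing $U$ is real and drops out of the imaginary part, which leaves
\begin{equation}
\rho(W)=\int_kZ(W,k)\,\delta(W-\epsilon_k)\,|\hat\psi(k)|^2 .
\end{equation}
As $\psi$ is even, $\hat\psi(k)=\hat\psi(0)+O(E\|\psi\|_{\kappa_1})$ on the energy shell. Equation~\eqref{psi} implies $\|\psi\|_{\kappa_1}\le C(1+|I_d|)|\hat\psi(0)|$, so the relative correction is $O(E^{1/2})$. Hence
\begin{equation}
\rho(2M+E)=\frac{B\,c_d\,E^{d/2-1}}{|1+g\,I_d(E+i0)|^2}\,\big[1+O(E^{1/3})\big].
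\end{equation}
Inserting $I_1=(i/2)\sqrt{M_*/E}$ and $I_2=(M_*/4\pi)(i\pi-\ln E)$ gives Eq.~\eqref{edge}, which is statement (ii).

Consider next $-\delta\le E<0$. For $d\ge3$, Eq.~\eqref{bGb} is analytic and bounded there. For $d\le2$, Cauchy's estimate gives $\gamma'=O(u|E|^{-1/2})$, and therefore
\begin{equation}
\partial_z(\gamma I_d)=g\,I_d'(E)\,[1+O(|E|^{1/3})].
\end{equation}
Thus $1+\gamma I_d$ is monotonic. It equals $1+O(u)$ at $E=-\delta$ and diverges with the sign of $g$ as $E\to0^-$. It has no zero for $g>0$, and exactly one zero, $E=-E_B$, for $g<0$. In both cases Eq.~\eqref{bGb} remains bounded as $E\to0^-$, so there is no $\delta$-peak at the threshold itself.

The condition $I_d(-E_B)=-1/\gamma$ shows that $E_B$ is $O(u^2)$ in $d=1$ and exponentially small in $d=2$. Comparing it with $I_d(-E_*)=-1/g$ gives $E_B=E_*[1+o(1)]$. The residue of Eq.~\eqref{bGb} yields the weight
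\begin{equation}
w_B=\frac{Z\alpha^2}{\gamma\,\partial_z(\gamma I_d)}\bigg|_{E=-E_B}=\frac{B}{g^2I_d'(-E_*)}\,[1+o(1)],
\end{equation}
which is Eq.~\eqref{bound}. This proves statement (iii).

We turn to the Casimir free energy. Equation~\eqref{laplace} is not an immediate consequence of the convergence of $\rho_L$, because at higher energies $\rho_L$ grows with the volume. We therefore use once more a system of size comparable with the imaginary time. For $L\le\infty$ let
\begin{equation}
X_L=\sum_{(i+j)\tau\le R}\big(b_i,\,c(R-(i+j)\tau)\,b_j\big),
\end{equation}
and insert the spectral representation of $c$. By Eq.~\eqref{bbound}, the energies $W>W_1$ contribute $O(\rme^{-W_1R})$. For $W\le W_1$, restoring the terms with $(i+j)\tau>R$ produces an error of the same order. Equation~\eqref{rhoL} then gives, uniformly in $L$,
\begin{equation}
X_L=\int_0^{W_1}\rmd W\,\rme^{-WR}\rho_L(W)+O(\rme^{-W_1R}).
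\label{X}
\end{equation}
Now choose $L$ of the order of a large multiple of $R$. By Eqs.~\eqref{cluster}, \eqref{crudeC} and \eqref{crude}, both $X_L-X_\infty$ and $f_{C,L}-f_C$ are then $O(\rme^{-W_1R})$. For $R\ge2n_0\tau$, which holds when $R$ is large, Eq.~\eqref{logtime} bounds the high energies by
\begin{equation}
N\int_{W>W_1}\rmd W\,\rme^{-WR}\rho_L(W)\le C\rme^{-W_1(R-2n_0\tau)}\le CR^a\rme^{-W_1R}.
\end{equation}
It follows that
\begin{equation}
\rme^{-Nf_{C,L}(R)}=1+N\big[X_\infty+O(R^a\rme^{-W_1R})\big].
\end{equation}
The support of $\rho$ lies above $2m-O(u)$, so $NX_\infty^2=O(\rme^{-W_1R})$ for small $u$. Taking the logarithm and using Eq.~\eqref{X} at $L=\infty$ proves Eq.~\eqref{laplace}, and completes statement (i).

The asymptotic decay is now obtained by integrating Eq.~\eqref{edge}. For $g>0$ in $d\le2$, and for either sign in $d\ge3$, one has as $R\to\infty$
\begin{equation}
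-f_C(R)\simeq B\,\rme^{-2MR}\times
\begin{cases}
\big(\sqrt{\pi M_*}\,g^2R^{3/2}\big)^{-1}&\text{in }1d,\\[1mm]
4\pi\,\big(M_*g^2R\ln^2R\big)^{-1}&\text{in }2d,\\[1mm]
\big(M_*/4\pi R\big)^{d/2}&\text{for }d\ge3.
\end{cases}
\label{casimir}
\end{equation}
The Gaussian theory gives the last line in every dimension~\cite{SGS}. In a three-dimensional film, which corresponds to $d=2$, repulsion therefore reduces the Gaussian tail by a factor proportional to $1/\ln^2R$. For $g<0$ and $d\le2$ the bound state dominates instead, and $-f_C\simeq w_B\,\rme^{-(2M-E_B)R}$ has no algebraic prefactor.

\section{Conclusions}\label{sec:concl}

We have determined the lowest edge of the work distribution for a mass quench of a weakly interacting bosonic lattice field. The central step is Eq.~\eqref{reduction}. It shows that below the four-particle threshold the initial state acts as a localized source of a single pair, analytic in the energy, although it contains a finite density of excitations. The singularities of the distribution are then those of a two-body problem with a short-range interaction.

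The free-field exponent of Ref.~\cite{SGS} is thereby established for interacting fields in $d\ge3$ and shown to fail in $d\le2$. In $d=1$ we confirm the exponent $+1/2$ of Refs.~\cite{PS,Palmai,RA} without integrability or assumptions on the overlaps, and we obtain the crossover to the free exponent. In $d=2$ the edge is not a power law. For coupled quasi-condensates without phase slips, the harmonic description of the edge requires $W-2M\gg m\beta^4/256$. Closer to the threshold the divergence is cut off, and a bound-state peak of weight $\simeq\mathcal FL\lambda_0^2m\beta^2/32$ splits from it.

The analysis has definite limits. The allowed coupling $u_0$ depends on the mass in lattice units, so we have reached neither the continuum limit at fixed interaction nor an interacting critical point. The convexity condition in Eq.~\eqref{hyp} excludes the fully periodic Josephson potential, and hence solitons. Finally, the initial temperature is zero. The reduction in section~\ref{sec:quench} relies only on clustering and on Eq.~\eqref{gap}, and extending these two estimates would be the way to reach stronger couplings and periodic potentials.

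\appendix

\section{Derivation of the clustering bounds}\label{app:A}

Consider the probability measures on paths $\phi(x,t)$ with Euclidean action
\begin{equation}
\int\rmd t\,\Big[\frac12\sum_x(\partial_t\phi_x)^2+\frac12\sum_{\la xy\ra}j_{xy}(\phi_x-\phi_y)^2+\sum_x\mathcal V_t(\phi_x)\Big].
\end{equation}
Here $0\le j_{xy}\le1$. The potential $\mathcal V_t$ is piecewise constant in $t$ and equals $m^2\phi^2/2+u'V$ or $m_0^2\phi^2/2+u'V_0$, with $0\le u'\le u$. This class contains the bulk measure of $H$. It also contains the half-space measure, with $H_0$ for $t<0$, and the film measure, with $H_0$ outside $0<t<R$. We discretize time on a finite interval. The estimates below are uniform in the step and in the interval, and they carry over to the limit by the Trotter formula.

By Eq.~\eqref{hyp}, the Hessian of the action is the sum of a non-negative diagonal matrix and of $\mathsf A=-\partial_t^2-\Delta_j+\bar m^2$, where $\Delta_j$ is the Laplacian with weights $j_{xy}$. The off-diagonal entries of $\mathsf A$ are non-positive. Its inverse $\Gamma$ is the Green function of a random walk which diffuses along $t$, jumps in space at a rate of at most $2d$, and is killed at rate $\bar m^2$. The exponential moments of this walk give $0\le\Gamma(X,X')\le C\rme^{-\kappa|X-X'|}$, where $X=(x,t)$.

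The Brascamp--Lieb inequality~\cite{BL} states that multiplying a Gaussian measure by a log-concave function does not increase the centred absolute moments of linear functionals. The field has zero mean by symmetry. Hence $\la\rme^{a|\phi(X)|}\ra$ is bounded for each $a$, uniformly in the class.

For a measure with uniformly convex action, the Helffer--Sj\"ostrand representation~\cite{HS} reads
\begin{equation}
\la F;G\ra=\int_0^\infty\rmd s\;\mathbb E\big[\partial F(\varphi_0)\cdot\mathsf M_s\,\partial G(\varphi_s)\big].
\end{equation}
Here $\partial$ is the gradient with respect to the field, $\varphi_s$ is the stationary Langevin process of the measure, and $\mathsf M_s$ is the time-ordered exponential of minus the Hessian along this process. The signs noted above imply $0\le\mathsf M_s\le\rme^{-s\mathsf A}$, entry by entry. H\"older's inequality then gives
\begin{equation}
|\la F;G\ra|\le\sum_{X,X'}\Gamma(X,X')\,\|\partial_XF\|_{L^p}\,\|\partial_{X'}G\|_{L^{p'}},\qquad\frac1p+\frac1{p'}=1 .
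\label{cov}
\end{equation}
The same inequality holds for the measure conditioned on the field at $t=0$, since the Dirichlet Green function is smaller than $\Gamma$.

Take now $n$ local observables among $\phi$, $\phi^2$, $V(\phi)$, $V_0(\phi)$ and $(\phi_x-\phi_y)^2$, located in a set of diameter $\ell$. They can be divided into two groups at a distance of at least $\ell/(n-1)-2$. By Eq.~\eqref{cov}, every moment entering their cumulant factorizes between the two groups up to an exponentially small error. The cumulant of two independent groups vanishes. Hence
\begin{equation}
|\la F_1;\dots;F_n\ra|\le C_n\,\rme^{-\kappa_n\ell},\qquad\kappa_n>0 .
\label{cum}
\end{equation}

A derivative with respect to $u'$ inserts $-V$ or $-V_0$ into the cumulant, integrated over space and time. By Eq.~\eqref{cum}, the first two such derivatives obey bounds of the same form. A derivative with respect to $j_{xy}$ inserts $-(\phi_x-\phi_y)^2/2$, integrated over time. This allows us to compare tori of sizes $L<L'$. In the first we switch off the bonds which wrap around $\Lambda$, and in the second those which leave $\Lambda$. Both procedures lead to the same open box. Cumulants of observables with $|x|\le L/4$, and their derivatives in $u'$, therefore converge as $L\to\infty$ with exponentially small errors.

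These facts apply to $S_t$ and to the kernel~\eqref{four}. They also apply to $N^{-1/2}(O^\dagger\rme^{-tH}\Phi)_r$, which is the difference between the half-space and bulk values of $\la\phi(0,t)\phi(r,t)\ra$. The convolution $\omega$ decays exponentially as well, and on the torus it is the periodization of its limit. In the finite-size terms of $\tn{\cdot}$, arguments of order $L$ are controlled by the exponential decay and by the weight $\rme^{\kappa|r|}$, and the others by the convergence just shown. For small enough $\kappa$ and $\kappa'\ll\kappa$ we obtain $\tn{\cC(0)-1}\le Cu$, Eq.~\eqref{cluster}, and the $O(u)$ estimates stated after it.

At $u=0$ one has $\hat S_t=\rme^{-|t|\omega_k}/(2\omega_k)$, so that $\cC(t)=\rme^{-2t\omega}$. The half-space variance exceeds the bulk one by $-\lambda_k\rme^{-2t\omega_k}/(2\omega_k)$, which gives the free value of $h$. At first order in $u$, Gaussian integration by parts shows that the four-point cumulant is $-uv_4$ times a product of four free propagators, integrated over their common vertex. Thus
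\begin{equation}
\sum_{r,r'}\cC^{\rm loc}_{rr'}(t)=-2m^2uv_4\int\rmd s\,\frac{\rme^{-2m|s|-2m|t-s|}}{(2m)^4}+O(u^2)
=-\frac{uv_4}{8m^2}\Big(t+\frac1{2m}\Big)\rme^{-2mt}+O(u^2).
\end{equation}
In $c(t)=\cC(0)^{-1/2}\cC(t)\,\cC(0)^{-1/2}$ the term $1/(2m)$ cancels, which proves Eq.~\eqref{first}.

Finally, $H-H_0=\sum_xY_x+\text{const.}$, with $Y_x=(m^2-m_0^2)\phi_x^2/2+u(V-V_0)(\phi_x)$. Since $|\Psi_0\ra$ is an eigenstate of $H_0$, differentiating Eq.~\eqref{fC} twice gives
\begin{equation}
-f_{C,L}''(R)=\sum_x\la Y_0(0);Y_x(R)\ra_{\rm film}.
\end{equation}
The right-hand side is $O(\rme^{-\kappa R})$ and converges exponentially fast in $L$. Both $f_{C,L}$ and $f'_{C,L}$ vanish as $R\to\infty$, and two integrations yield Eq.~\eqref{crudeC}. The sign of $f_{C,L}$ follows from the positivity of $P(W)$.

\section{Derivation of the four-particle bound}\label{app:B}

Let $\Omega>0$ be the wave function of $|0\ra$, and let $\mu=\Omega^2=\rme^{-\mathcal S}$. In $L^2(\mu)$, $\rme^{-tH}$ becomes the Markov semigroup $T_tF(\phi)=\mathbb E_\phi F(\phi(t))$, with Dirichlet form $\|\partial F\|^2/2$. Here $\mathbb E_\phi$ is the bulk measure conditioned on $\phi(0)=\phi$. Norms refer to $L^2(\mu)$, with a sum over components for vectors. The constants in this appendix do not depend on $t$ or $L$.

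Marginals preserve log-concavity relative to a Gaussian~\cite{BL}, so the Hessian of $\mathcal S$ is at least $2\bar m$. The Bakry--\'Emery criterion and the theorem of Gross~\cite{BE} then give the Poincar\'e and hypercontractive inequalities
\begin{equation}
\|F-\la F\ra\|^2\le\frac{\|\partial F\|^2}{2\bar m},\qquad
\|T_tF\|\le\|F\|_{L^{4/3}}\quad\text{for }t\ge t_*=\frac{\ln3}{2\bar m}.
\label{PI}
\end{equation}
The spectral theorem gives $\|\partial T_1F\|\le\|F\|$.

We first show that each derivative extracts a factor $\rme^{-t\omega}$ from the semigroup, up to $O(u)$. Write $\phi(s)=\rme^{-s\omega}\phi+\chi(s)$, where $\chi$ is the free field of mass $m$ which vanishes at $s=0$. Then $\mathbb E_\phi$ is the average over $\chi$ with the normalized weight $\exp(-u\int\rmd s\sum_yV)$. For a smooth $F$ with bounded gradient, differentiation with respect to $\phi_x$ gives
\begin{equation}
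\partial_xT_tF-(\rme^{-t\omega}T_t\partial F)_x=-u\int_0^\infty\rmd s\sum_y(\rme^{-s\omega})_{xy}\,{\rm Cov}_\phi\big[V'(\phi(y,s)),F(\phi(t))\big].
\end{equation}
By Eq.~\eqref{cov} with $p=3$, the covariance is bounded by
\begin{equation}
\sum_{y'}\Gamma(y,s;y',t)\,\big(T_s|V''(\phi_y)|^3\big)^{1/3}\big(T_t|\partial_{y'}F|^{3/2}\big)^{2/3}.
\end{equation}
The $L^6$ norm of the factor containing $V''$ is at most $\|V''\|_{L^6}\le C$. By Eq.~\eqref{PI}, the $L^3$ norm of the last factor is at most $\|\partial_{y'}F\|$ for $t\ge t_*$. The product thus has $L^2$ norm at most $C\|\partial_{y'}F\|$. The matrix $\rme^{-s\omega}$ has norm $\rme^{-ms}$, and its entries are non-negative because it is a positive mixture of heat kernels. The matrix $\Gamma(\cdot,s;\cdot,t)$ has a bounded norm. Integrating over $s$ we find
\begin{equation}
\|\partial T_tF-\rme^{-t\omega}T_t\partial F\|\le Cu\,\|\partial F\|\qquad(t\ge t_*),
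\label{comm}
\end{equation}
which extends by density to all $F$ of finite energy.

Next, let $\Pi_j$ be the orthogonal projector on the polynomials in $\phi$ of degree at most $j$, with $\Pi_{-1}=0$. For $j=0,1,2$ and $F$ of parity $(-1)^j$ we claim that
\begin{equation}
\|(1-\Pi_j)F\|\le C\,\|(1-\Pi_{j-1})\partial F\| .
\label{higher}
\end{equation}
For $j=0$ and $j=1$ this is the Poincar\'e inequality, applied to $F$ and to $F-\la\partial F\ra\cdot\phi$ respectively. For $j=2$, write $\partial F=\Theta\phi+\eta$, with a matrix $\Theta$ and $\eta=(1-\Pi_1)\partial F$. Integration by parts shows that $\la\partial_xF\,\partial_y\mathcal S\ra$ is symmetric and that $\la\phi_x\partial_y\mathcal S\ra=\delta_{xy}$. Therefore
\begin{equation}
\Theta_{xy}-\Theta_{yx}=\la\eta_y\,\partial_x\mathcal S\ra-\la\eta_x\,\partial_y\mathcal S\ra .
\end{equation}
The gap of $H$ is at least $\bar m$ by Eq.~\eqref{PI}. For any real vector $e$, the double commutator of $e\cdot\pi$ with $H$ then gives
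\begin{equation}
\|e\cdot\partial\mathcal S\|^2=4\la0|(e\cdot\pi)^2|0\ra\le\frac2{\bar m}\,\big\la e\cdot(\omega^2+uV'')\,e\big\ra\le C|e|^2 .
\end{equation}
By duality $\sum_y\la\eta_x\partial_y\mathcal S\ra^2\le C\|\eta_x\|^2$, so the Hilbert--Schmidt norm of $\Theta-\Theta^T$ is at most $C\|\eta\|$. The covariance matrix of $\phi$ is bounded by $1/(2\bar m)$, and hence
\begin{equation}
\|\partial(F-\tfrac12\phi\cdot\Theta\phi)\|=\|\eta+\tfrac12(\Theta-\Theta^T)\phi\|\le C\|\eta\| .
\end{equation}
One more application of the Poincar\'e inequality proves Eq.~\eqref{higher}.

Let $\delta_j(t)$ be the norm of $(1-\Pi_j)T_t$ on functions of parity $(-1)^j$. We apply Eq.~\eqref{higher} to $T_t(T_1F)$, and then use Eq.~\eqref{comm} and $\|\partial T_1F\|\le\|F\|$. For $t\ge t_*$ this gives
\begin{equation}
\delta_j(t+1)\le C\big[\rme^{-mt}\delta_{j-1}(t)+u\big]\qquad(j=0,1,2).
\end{equation}
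Odd functions have zero mean, and the same argument gives $\delta_{-1}(t+1)\le C(\rme^{-mt}+u)$. Three iterations yield $\delta_2(t)\le C(\rme^{-4mt}+u)$ for $t\ge t_*+4$. The projector $\Pi_2$ commutes with translations and with $\phi\to-\phi$, and it coincides with $\sP$ on $\mathcal H_L$. This proves the first inequality in Eq.~\eqref{gap}.

For the second one, Eqs.~\eqref{comm} and \eqref{higher} applied to a linear function give $\|(1-\Pi_1)T_t(e\cdot\phi)\|\le Cu|e|$. Applied to $F=\frac12\phi\cdot\Theta\phi+\text{const.}$, with $\Theta$ symmetric, they then give
\begin{equation}
\|(1-\Pi_2)T_tF\|\le C\|(1-\Pi_1)T_t\Theta\phi\|+Cu\|\Theta\phi\|\le Cu\,\|\Theta\|_{\rm HS}.
\end{equation}
The state $J\psi$ has this form, with $\Theta_{xy}=2\sqrt{2/N}\,(\omega\,\cC(0)^{-1/2}\psi)_{x-y}$. Hence $\|\Theta\|_{\rm HS}\le C\|\psi\|$, and Eq.~\eqref{gap} follows.

\end{document}
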